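\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbJ}{\mathbb{J}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Wu}{\mathscr{W}}
\newcommand{\Ku}{\mathscr{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\hg}{\operatorname{ht}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\bc}{\beta_{\mathrm c}}
\newcommand{\bs}{\beta_{\mathrm{sat}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title[Uniform asymptotics across the saturation transition]{Uniform asymptotics for the two-point function of the Potts model across the saturation transition}
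\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the subcritical Random-Cluster model on $\Zd$ with $q\ge1$ and couplings $J_x=\psi(x)\e^{-\rho(x)}$, where $\rho$ is an arbitrary norm. Aoun, Ott and Velenik proved that the two-point function is asymptotically proportional to $J$ when the direction and $\beta$ are fixed strictly inside the saturation regime. We prove a single sharp formula that holds uniformly in the direction and uniformly for $\beta$ in compact subsets of $(0,\bc)$. It is thus valid on both sides of the saturation transition and throughout the crossover. It is the sum of an Ornstein--Zernike term and a term with one giant edge. It applies to all stretched-exponential $\psi$ and to $\psi\propto\rho^{-\alpha}$ with $\alpha>d+2$. For arbitrary $\psi$, we also show that the reciprocal of the Laplace transform of the two-point function differs from that of $-\beta J/q$ by a function that is analytic beyond the domain of convergence.
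\end{abstract}

\maketitle

\section{Introduction}

When the interaction has finite range, a subcritical two-point function decays in the way predicted by Ornstein and Zernike (OZ), namely as $|x|^{-(d-1)/2}\e^{-\nu_\beta(x)}$. This is known for Bernoulli percolation \cite{CCC,CI}, the Ising model \cite{CIV03} and the Random-Cluster model \cite{CIV08}. Recent work concerns the dependence on $\beta$: see \cite{DG} for analyticity of $\nu_\beta$, and \cite{DM,LS} for estimates that are uniform as $\beta\uparrow\bc$.

Couplings of the form $J_x=\psi(x)\e^{-\rho(x)}$ can produce a further transition inside the subcritical phase. Aoun, Ioffe, Ott and Velenik \cite{AIOV} found that, if $\psi$ decays fast enough, then $\nu_\beta(s)=\rho(s)$ for all $\beta$ below a point $\bs(s)>0$. The main result of Aoun, Ott and Velenik \cite[Theorems 3.4 and 3.5]{AOV} is that
\begin{equation}\label{eq:AOV}
G_\beta(ns)=(1+o(1))\,\tilde\chi(\beta,s)\,J_{ns}\qquad(n\to\infty)
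\end{equation}
for fixed $s$ and fixed $\beta<\bs(s)$, when $\psi$ is a stretched exponential or $\psi\propto\rho^{-\alpha}$ with $\alpha>2d$. For smaller $\alpha$ they obtain \eqref{eq:AOV} below the point at which a tilted susceptibility diverges. More is known for the Ising model. OZ asymptotics were proved under a non-saturation assumption in \cite{AOV24}. Aoun and Khettabi \cite{AK} showed that the tilted susceptibility is infinite at $\bs$, and obtained OZ bounds there when $d=1$.

Each of these results concerns one regime at a fixed temperature. None of them describes the passage from one regime to another, which occurs when $\beta$ varies and also, at fixed $\beta$, when the direction varies. By \cite{AK}, the amplitude in \eqref{eq:AOV} can diverge at $\bs$, so \eqref{eq:AOV} is not uniform in general.

\medskip
In this paper we replace \eqref{eq:AOV} by a formula that is uniform in both variables. Informally, it reads
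\begin{equation}\label{eq:informal}
G_\beta\sim\cO_\beta+\frac\beta q\,\cO_\beta*J^{\mathrm{long}}*\cO_\beta,
\qquad \cO_\beta(x)=\Psi_\beta(x)\,|x|^{-(d-1)/2}\,\e^{-\xi_\beta(x)} .
\end{equation}
Here $\xi_\beta\ge\nu_\beta$ is a norm that continues the unsaturated branch of $\nu_\beta$. No smoothness or strict convexity of $\rho$ is required. Formula \eqref{eq:informal} is an analogue of the classical approximation of a sum of heavy-tailed variables by a Gaussian term plus a one-jump term \cite{Na,DDS}.

The usual OZ theory needs irreducible pieces whose diameter has exponential tails, and this fails at saturation. We show instead that their \emph{volume} has exponential tails, uniformly across the transition. The remaining errors are compared with $G_\beta$ itself through the FKG inequality, which is why the geometry of $\rho$ plays no role. Several ideas are borrowed. The treatment of pivotal long edges comes from \cite{AOV}. The marks that produce an exact renewal structure follow \cite{CFF,OV}. The surgery in Lemma~\ref{lem:gap} is in the spirit of pattern theorems \cite{Ma}.

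Notation is fixed in Section~\ref{sec:model} and the results are stated in Section~\ref{sec:results}.

\section{Model and notations}\label{sec:model}

We write $|\cdot|$ for the Euclidean norm, $*$ for convolution on $\Zd$, and $\hat f(h)=\sum_xf(x)\e^{h\cdot x}$.

\subsection{Random-Cluster model}
Let $d\ge1$, $q\ge1$, and let $\rho$ be a norm on $\Rd$. The couplings are $J_0=0$ and $J_x=\psi(x)\e^{-\rho(x)}$ for $x\neq0$. Here $\psi>0$ is even, $\log\psi(x)=o(|x|)$, and $\sum_xJ_x=1$. Every pair $e=\{u,v\}$ of sites is an edge, and we identify $e$ with $\pm(v-u)$ inside even functions. The \emph{length} of $e$ is $\rho(e)$. We set
\[
w_e=\e^{\beta J_e}-1,\qquad J^{>T}_x=J_x\mathbf 1_{\rho(x)>T}.
\]

For finite $\Lambda\subset\Zd$, the free measure $\Phi_\Lambda$ gives a set $\omega$ of edges of $\Lambda$ a probability proportional to $q^{\#\text{clusters}}\prod_{e\in\omega}w_e$. Its limit as $\Lambda\uparrow\Zd$ is $\Phi=\Phi_\beta$, and $\bc$ is the percolation threshold. We write $\Phi[\,\cdot\,]$ for expectation, $C_0$ for the open cluster of $0$, and $|C_0|$ for its number of vertices. The two-point function is $G(x)=G_\beta(x)=\Phi(0\lra x)$. For integer $q\ge2$ it is a constant multiple of the Potts correlation function.

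\emph{Throughout, $\beta$ ranges over a fixed compact interval $I\subset(0,\bc)$. Unless stated otherwise, the constants $c,C>0$ and all $o(\cdot)$ and $O(\cdot)$ terms are uniform in $\beta\in I$.}

We use the FKG inequality, monotonicity and the domain Markov property freely \cite{Gr}. Opening an edge $e$ multiplies the weight of a configuration by $w_e$ or by $w_e/q$. Hence, given all other edges, $e$ is open with probability between $w_e/(w_e+q)$ and $w_e$. Let $\nu_\beta(x)=-\lim\frac1n\log G(nx)$, which extends to a norm. By FKG and \cite[Theorem 3.1]{AOV},
\begin{equation}\label{eq:basic}
G(x+y)\ge G(x)G(y),\qquad G\ge cJ,\qquad \e^{-C|x|}\le G(x)\le\e^{-\nu_\beta(x)}\le\e^{-c|x|}.
\end{equation}
We need two more published facts. The first is \cite{Hu} (see also \cite[Lemma 5.2]{AOV}):
\begin{equation}\label{eq:volume}
\Phi[\e^{c|C_0|}]\le C.
\end{equation}
The second is \cite[Lemma 5.4]{AOV}. The probability that $0\lra x$ and that every open self-avoiding path from $0$ to $x$ uses the oriented edges $(u_1,v_1),\dots,(u_k,v_k)$ in this order is at most
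\begin{equation}\label{eq:BK}
G(u_1)\prod_{i=1}^k\frac{w_{v_i-u_i}}q\,G(u_{i+1}-v_i),\qquad u_{k+1}=x.
\end{equation}

An \emph{animal} is a finite connected graph $A$ with vertices in $\Zd$. Its number of vertices is $|A|$, and the sum of its edge lengths is $\cL(A)$. Let $a_e\ge0$ be translation-invariant weights with $\sum_{e\ni0}a_e\le B$, where $B\ge1$. Summing first over a spanning tree and then over the other edges gives
\begin{equation}\label{eq:count}
\sum_{A\ni0,\ |A|=n}\ \prod_{e\in A}a_e\le(4B\e^B)^n.
\end{equation}

\subsection{Convex geometry}
Put $\bbJ=\hat J$, $\bbG_\beta=\hat G_\beta$, and
\[
\Wu=\{h:h\cdot x\le\rho(x)\ \forall x\},\qquad \Wu_\beta=\{h:h\cdot x\le\nu_\beta(x)\ \forall x\}\subset\Wu .
\]
The function $\bbG_\beta$ is finite in the interior of $\Wu_\beta$ and infinite outside $\Wu_\beta$. We call $x$ \emph{saturated} if $\nu_\beta(x)=\rho(x)$.

We call $\rho$ \emph{regular} if it is $C^2$ away from $0$ and $\nabla^2\rho(x)$ is positive definite on $x^\perp$. In that case $\Wu$ contains a ball of fixed radius tangent at any given boundary point. Consequently $\rho(y)-\nabla\rho(s)\cdot y\ge c(|y|-s\cdot y)$ for $|s|=1$. If in addition $\psi\propto\rho^{-\alpha}$ with $\alpha>(d+1)/2$, it follows that
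\begin{equation}\label{eq:regtail}
\sup_{h\in\Wu}\sum_{|y|>r}J_y\e^{h\cdot y}\le Cr^{(d+1)/2-\alpha}.
\end{equation}

\subsection{Assumption on the interaction}
We say that \textbf{(H)} holds if there are $\eta\in(0,1)$ and a non-integer $p>2/(1-\eta)$ such that, for $x\ne0$ and $T\ge1$,
\begin{equation}\label{eq:H}
\psi(x)\ge\e^{-C|x|^\eta},\qquad \sup_{h\in\Wu}\sum_y|y|^pJ_y\e^{h\cdot y}<\infty,\qquad J^{>T}*J^{>T}(x)\le CT^{-p}J_x.
\end{equation}
Under (H) we fix an exponent $a$ with
\begin{equation}\label{eq:a}
1/p<a<(1-\eta)/2.
\end{equation}

\begin{lemma}\label{lem:examples}
Assumption (H) holds in each of the following cases:
\begin{itemize}
\item $\psi\propto\e^{-\tilde c\rho^\eta}$ with $\tilde c>0$ and $\eta\in(0,1)$, for any norm;
\item $\psi\propto\rho^{-\alpha}$ with $\alpha>d+2$, for any norm;
\item $\psi\propto\rho^{-\alpha}$ with $\alpha>(d+5)/2$, for a regular norm.
\end{itemize}
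\end{lemma}
\begin{proof}
In the first case take $p$ large. In the others take $p$ slightly above $2$ and $\eta$ small. The first two conditions are then clear, using \eqref{eq:regtail} in the last case.

For the third condition, pick $h\in\Wu$ with $h\cdot x=\rho(x)$. By symmetry it suffices to sum $J_yJ_{x-y}$ over $T<\rho(y)\le\rho(x-y)$. We have $\e^{-\rho(x-y)}\le\e^{-\rho(x)+h\cdot y}$. The ratio $\psi(x-y)/\psi(x)$ is at most $2^\alpha$ for a power. By concavity, it is at most $\e^{\eta\tilde c\rho(y)^\eta}$ for a stretched exponential. Summing over $y$ gives the claim.
\end{proof}

\section{Results}\label{sec:results}

\subsection{The singularity of the generating function}
In the theory of fluids it is commonly assumed that the direct correlation function has the same tail as the interaction \cite{HM}. Our first result is an exact form of this statement. It requires no assumption on $\psi$ or $\rho$.

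\begin{theorem}\label{thm:analytic}
For every $\beta\in(0,\bc)$, the function
\[
\Pi_\beta=\frac1{\bbG_\beta}+\frac\beta q\,\bbJ
\]
extends analytically from the interior of $\Wu_\beta$ to a neighborhood of $\Wu_\beta$. Under (H), there is $\delta_0>0$ such that, for all $\beta\in I$, $\Pi_\beta$ is holomorphic and bounded by $C$ on the complex $\delta_0$-neighborhood of $\Wu_\beta$.
\end{theorem}

\subsection{Uniform sharp asymptotics}
Assume (H). Then $\bbJ$ belongs to the H\"older class $C^p=C^{\lfloor p\rfloor,p-\lfloor p\rfloor}$ on $\Wu$. Fix any even $C^p$ extension $\tilde\bbJ$ to $\Rd$; one exists by Whitney's theorem \cite[Chapter VI]{St}. For a small $\delta>0$, independent of $\beta$, define
\[
F=F_\beta=\Pi_\beta-\frac\beta q\,\tilde\bbJ,\qquad
\Ku_\beta=\{h\in(1+\delta)\Wu_\beta:F(h)\ge0\},\qquad
\xi_\beta(u)=\max_{h\in\Ku_\beta}h\cdot u .
\]
Thus $F$ continues $1/\bbG_\beta$ slightly beyond $\Wu_\beta$.

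\begin{lemma}\label{lem:geometry}
If $\delta$ is small enough, then $\Ku_\beta$ is convex and $\Wu_\beta=\Ku_\beta\cap\Wu$. At the zeros of $F$ in $(1+\delta)\Wu_\beta$, both $|\nabla F|$ and the principal curvatures of $\{F=0\}$ lie in $[c,C]$.
\end{lemma}

For $u\neq0$, let $h(u)\in\Ku_\beta$ be a maximizer of $h\cdot u$. If $h(u)$ is interior to $(1+\delta)\Wu_\beta$, it is a zero of $F$, and we put
\[
\Psi_\beta(u)=(2\pi)^{-(d-1)/2}\,|\nabla F(h(u))|^{-1}\operatorname{curv}(h(u))^{-1/2}.
\]
Here $\operatorname{curv}$ is the Gauss curvature of $\{F=0\}$, equal to $1$ if $d=1$. Otherwise we put $\Psi_\beta(u)=1$; this value has no influence on the result. Finally, let
\[
\cO_\beta(u)=\frac{\Psi_\beta(u)}{|u|^{(d-1)/2}}\,\e^{-\xi_\beta(u)},\qquad
\cO^\ell_\beta(u)=\begin{cases}G_\beta(u)&\text{if }|u|\le\ell,\\ \cO_\beta(u)&\text{if }|u|>\ell.\end{cases}
\]
The following is our main result.

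\begin{theorem}\label{thm:main}
Assume (H), and let $\ell=\ell(x)$ tend to infinity with $|x|$, however slowly. As $|x|\to\infty$, uniformly in the direction of $x$ and in $\beta\in I$,
\begin{equation}\label{eq:main}
G_\beta(x)=(1+o(1))\Biggl(\cO_\beta(x)+\frac\beta q\sum_{\substack{u,v\in\Zd\\ \rho(x-u-v)>|x|^a}}\cO^\ell_\beta(u)\,J_{x-u-v}\,\cO^\ell_\beta(v)\Biggr).
\end{equation}
Moreover, conditionally on $0\lra x$, the number of edges of $C_0$ longer than $|x|^a$ is at most one with probability $1-o(1)$. It is zero with probability $\cO_\beta(x)/G_\beta(x)+o(1)$.
\end{theorem}

\begin{remark}
For the prefactors of Lemma~\ref{lem:examples}, \eqref{eq:AOV} is a special case. In the setting of \cite[Theorem 3.4]{AOV} there is $t$ with $t\cdot s=\rho(s)$ and $\bbG_\beta(t)<\infty$. Then $t$ is interior to $\Ku_\beta$, so $\cO_\beta(u)\le C\e^{-t\cdot u-c|u|}$. Only the terms with $|u|,|v|\le\ell$ survive in \eqref{eq:main}, and for slowly growing $\ell$ they sum to $(1+o(1))\tilde\chi J_{ns}$. This also explains why the values of $G_\beta$ near the origin must appear.
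\end{remark}

\subsection{The crossover in saturated directions}
For regular norms and power-law prefactors, the sum in \eqref{eq:main} can be evaluated in the whole saturation regime, boundary included.

\begin{corollary}\label{cor:cross}
Let $\rho$ be regular and $\psi\propto\rho^{-\alpha}$ with $\alpha>(d+5)/2$. For saturated $x$ put
\[
t=\nabla\rho(x),\qquad\kappa=F(t)=1/\bbG_\beta(t),\qquad m=-\nabla F(t),\qquad\sigma^2=m\cdot\nabla^2\rho(x)\,m .
\]
As $|x|\to\infty$, uniformly over $\beta\in I$ and saturated $x$,
\[
G_\beta(x)=(1+o(1))\Bigl(\cO_\beta(x)+\frac\beta q\,J_x\int_0^{|x|}\tau\,\e^{-\kappa\tau-\sigma^2\tau^2/2}\,\mathrm d\tau\Bigr).
\]
\end{corollary}

For regular norms, the amplitude in \eqref{eq:AOV} is $\tilde\chi=\beta/(q\kappa^2)$. Suppose that the component of $m$ orthogonal to $x$ stays away from $0$. Then $\sigma\asymp|x|^{-1/2}$, and the proof shows that the OZ term is negligible. Hence \eqref{eq:AOV} remains valid if and only if $\bbG_\beta(t)=o(|x|^{1/2})$, while $G_\beta(x)\asymp|x|J_x$ once $\bbG_\beta(t)\ge|x|^{1/2}$. If instead $\kappa+\sigma=O(1/|x|)$, the OZ term dominates.

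\begin{remark}
For $d\ge2$, Lemma~\ref{lem:examples} contains all the prefactors of \cite[Theorem 3.5]{AOV}. We do not obtain uniform asymptotics for the heavier power laws allowed in \cite[Theorem 3.4]{AOV}, and for these we only have Theorem~\ref{thm:analytic}. For a regular norm and $\alpha\le(d+5)/2$, the function $\bbJ$ is not $C^2$ up to $\partial\Wu$, so the definition of $\cO_\beta$ itself breaks down.
\end{remark}

\section{Long edges}

Assume (H) in this section. Define
\[
G^T(x)=\Phi(0\lra x,\ C_0\text{ has no edge longer than }T),\qquad H_T=\frac\beta q\,G*J^{>T}*G .
\]

\begin{lemma}
Let $k\ge2$, $r\ge1$, $1\le S\le T$, and let $f:\Zd\to[0,1]$. Then
\begin{gather}
G^{*k}(x)\le\Phi\bigl[|C_0|^{k-1};0\lra x\bigr]\le C_k(1+|x|)^{k-1}G(x),\label{eq:conv}\\
G*G*f(u)\le Cr\,G*f(u)+C\e^{-r}G(u)\qquad\text{for }|u|\le2r,\label{eq:absorb}\\
J^{>S}*J^{>T}\le CS^{-p}J^{>(S+T)/2}+C\e^{-cT}G.\label{eq:merge}
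\end{gather}
\end{lemma}
\begin{proof}
The first inequality in \eqref{eq:conv} is FKG. For the second, take a large constant $B$. By \eqref{eq:volume} and \eqref{eq:basic}, the event $|C_0|>B(1+|x|)$ contributes at most $C_kG(x)$.

For \eqref{eq:absorb}, apply \eqref{eq:conv} to $G*G(z)$ when $|z|\le Br$. For $B$ large, the other $z$ contribute at most $C\e^{-r}\min_{|u|\le2r}G(u)$.

At a point $y$ with $\rho(y)>(S+T)/2$, \eqref{eq:merge} follows from \eqref{eq:H}. At any other point, the left side is at most $C\e^{-0.9(S+T)}$, whereas $G(y)\ge c\e^{-0.6(S+T)}$.
\end{proof}

\begin{lemma}\label{lem:oneedge}
Let $|x|^a/2\le T\le|x|^a$. As $|x|\to\infty$,
\[
G(x)=G^T(x)+H_T(x)+o(G(x)).
\]
Conditionally on $0\lra x$, the probability that $C_0$ has at least two edges longer than $T$ tends to $0$.
\end{lemma}
\begin{proof}
Call an edge long if it is longer than $T$. Call a quantity negligible if it is $O(|x|^C\e^{-cT}G(x))$. On $\{0\lra x\}$, let $\cN$ count the long edges of $C_0$ that are pivotal for this event, and let $\cN'$ count the other long edges of $C_0$. Set both to $0$ off this event.

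Closing an edge counted by $\cN'$ preserves $0\lra x$ and leaves one of its endpoints in $C_0$. Hence
\[
\Phi[\cN']\le\Phi[|C_0|;0\lra x]\sum_{\rho(y)>T}w_y,
\]
which is negligible by \eqref{eq:conv}.

We next show that $\Phi[\cN]-H_T(x)$ is negligible. The numbers $w_e/q$, $w_e/(w_e+q)$ and $\beta J_e/q$ differ by $O(J_e^2)$. Since $J\le CG$, \eqref{eq:conv} shows that exchanging them in $H_T(x)$ has a negligible effect. The upper bound on $\Phi[\cN]$ is therefore \eqref{eq:BK}.

For the lower bound, let $e=(u,v)$ be an oriented long edge. The probability that $0\lra u$ without using $e$ is at least $G(u)-w_eG(v)$, and a similar bound holds for $v\lra x$. By FKG, the probability that both connections occur without $e$ and that $e$ is open is at least
\[
\frac{w_e}{w_e+q}\Bigl(G(u)G(x-v)-w_eG(v)G(x-v)-w_eG(u)G(x-u)\Bigr).
\]
The number of oriented long edges for which this event occurs is at most $\cN+2\cN'$. By \eqref{eq:conv}, the subtracted terms have a negligible sum. This proves the lower bound.

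Finally, apply \eqref{eq:BK}, then \eqref{eq:merge} with $S=T$, and then \eqref{eq:absorb} and \eqref{eq:conv}:
\[
\Phi\Bigl[\binom\cN2\Bigr]\le C\,G^{*3}*J^{>T}*J^{>T}(x)\le C|x|T^{-p}H_T(x)+o(G(x)).
\]
We have $|x|T^{-p}\to0$ and $0\le\cN-\mathbf 1_{\cN\ge1}\le\binom\cN2$. This gives first $H_T(x)\le(1+o(1))G(x)$, and then $\Phi[\binom\cN2]=o(G(x))$. Both assertions follow.
\end{proof}

\section{A renewal structure with a gap in the volume}\label{sec:renewal}

Fix $t\in\partial\Wu_\beta$, so that $c\le|t|\le C$. Assumption (H) is not needed here. In this section and in Sections~\ref{sec:simple} and~\ref{sec:analytic}, constants may also depend on the rate at which the tail of $\sum_yJ_y\e^{|t\cdot y|}$ tends to zero. Under (H) they are therefore uniform in $\beta$ and $t$.

\subsection{Marked animals}
Order $\Zd$ by the \emph{height} $t\cdot v$, breaking ties lexicographically, and write $\prec$ for this order. Let $e_*$ be a unit lattice vector with $t\cdot e_*\ge|t|/\sqrt d$. For an animal $A$ with vertices $v_1\prec\dots\prec v_n$, put $\hg(A)=t\cdot(v_n-v_1)$ and
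\[
\theta_{i,k}=\Phi(v_i\text{ is isolated}\mid v_k,\dots,v_{i-1}\text{ are isolated})\quad(1\le k\le i),\qquad\theta_{i,i+1}=0 .
\]
By FKG, $\theta_{i,k}$ is non-increasing in $k$. Also $\theta_{i,i}\ge\e^{-\beta}$. A \emph{marked animal} is an animal together with marks $m_i\in\{1,\dots,i\}$, one for each vertex. Its weight is
\[
W(A)=q^{1-n}\prod_{e\in A}w_e\prod_{i=1}^n(\theta_{i,m_i}-\theta_{i,m_i+1})\ \ge0 .
\]
The $i$th factor depends only on $v_{m_i},\dots,v_i$. Summing over the marks gives $q^{1-n}\prod_ew_e$ times the probability that all the $v_i$ are isolated. This is the probability that $A$ is a cluster. We may thus regard the marks as independent random variables given the cluster, with $\bbP(m_i\ge k)=\theta_{i,k}/\theta_{i,1}$. The \emph{depth} of the $i$th mark is $d_i=t\cdot(v_i-v_{m_i})$.

For $1\le i<n$, \emph{gap} $i$ separates $v_i$ from $v_{i+1}$. An edge $\{v_k,v_l\}$ crosses it if $k\le i<l$. The mark of $v_l$ crosses it if $m_l\le i<l$. A gap is
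\begin{itemize}
\item \emph{free} if no mark crosses it;
\item \emph{clean} if it is free and exactly one edge crosses it;
\item a \emph{renewal} if it is clean, its edge is $\{v_i,v_{i+1}\}$, and $v_{i+1}=v_i+e_*$.
\end{itemize}
Removing the edge $e$ of a clean gap leaves two marked animals $A^-$ and $A^+$, and
\begin{equation}\label{eq:factor}
W(A)=W(A^-)\,\frac{w_e}q\,W(A^+).
\end{equation}

A marked animal is \emph{irreducible} if it has no renewal. Gap $i$ lies \emph{between} $0$ and $x$ if $0\preceq v_i\prec x$. A \emph{piece} is a pair $(A,x)$, where $A$ is a marked animal containing $0$ and $x$ with no renewal between them. Let $K_{00}(x)$ be the total weight of the pieces with endpoint $x$. Define $K_{10}$, $K_{01}$ and $K_{11}$ in the same way, requiring respectively that $0$ is the first vertex, that $x$ is the last vertex, or both. Put
\[
E=\frac{w_{e_*}}q\mathbf 1_{\{e_*\}},\qquad D=K_{00},\qquad L=K_{01}*E,\qquad P=K_{11}*E,\qquad R=K_{10}.
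\]
Cutting at all renewals between $0$ and $x$ and using \eqref{eq:factor}, we obtain the exact identity
\begin{equation}\label{eq:renewal}
G=D+\sum_{k\ge0}L*P^{*k}*R .
\end{equation}
The kernels $L$ and $R$ are supported in $\{t\cdot y\ge0\}$, and $P$ is supported in $\{t\cdot y\ge t\cdot e_*\}$. Animals with one or two vertices show that
\begin{equation}\label{eq:nondeg}
L(e_*)R(0)\ge c,\qquad P\ge c\ \text{ at some $y_0$ with $|y_0|\le C$ and at its $2d$ neighbors.}
\end{equation}

Let $\mathbf m_n$ be the measure that gives mass $W(A)\e^{\hg(A)}$ to each translation class of marked animals with $n$ vertices.

\begin{lemma}\label{lem:apriori}
We have $\hat P(t)\le1$, the total mass of $\mathbf m_n$ is at most $C$, and $\sum_yw_y\e^{|t\cdot y|}\le C$. There are $c_0>0$ and $M<\infty$ such that, for every animal, every $i$ and every $r\ge0$,
\begin{equation}\label{eq:M}
\Phi\bigl[\e^{\hg(C_0)/2+2c_0|C_0|}\bigr]\le M,\qquad\bbP(d_i>r)\le M\e^{-r/2}.
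\end{equation}
\end{lemma}
\begin{proof}
For $0<r<1$ we have $\bbG_\beta(rt)<\infty$, so $\hat P(rt)<1$ by \eqref{eq:renewal}. Letting $r\uparrow1$ gives $\hat P(t)\le1$. Thus $\hat E(t)W(A)\e^{\hg(A)}$ is a sub-probability on irreducible classes. The mass of $\hat E(t)\mathbf m_n$ is the probability that the associated renewal process, with increments $|A|$, visits $n$. Hence $\mathbf m_n$ has mass at most $C$. The case $n=2$ bounds $\sum_yw_y\e^{|t\cdot y|}$.

We also get $\Phi[\e^{\hg(C_0)};|C_0|=n]\le Cn$. Together with \eqref{eq:volume} and Cauchy--Schwarz, this gives the first bound in \eqref{eq:M}.

For the second bound, condition on $v_k,\dots,v_{i-1}$ being isolated, and reveal the clusters of $v_1,\dots,v_{k-1}$. If they avoid $v_i$, then by monotonicity $v_i$ is isolated with conditional probability at least $\theta_{i,1}$. Therefore
\[
\bbP(m_i<k)=1-\theta_{i,k}/\theta_{i,1}\le\Phi(v_i\lra\{v_1,\dots,v_{k-1}\}).
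\]
It follows that $\bbP(d_i>r)\le\Phi(\hg(C_0)>r)\le M\e^{-r/2}$.
\end{proof}

\subsection{Cutting a cluster}
The next lemma replaces the BK inequality. Put $f(A)=\e^{\hg(A)/2+c_0|A|}$. Fix $\lambda_0\in(0,1)$ with $M\lambda_0\sum_yw_y\e^{|t\cdot y|}\le c_0$.

\begin{lemma}\label{lem:cut}
Let $S$ range over the sets of edges of $C_0$, and let $A'$ range over the components left after deleting $S$. Then
\[
\Phi\Bigl[\sum_S\prod_{e\in S}\lambda_0\e^{|t\cdot e|}\prod_{A'}f(A')\Bigr]\le M .
\]
\end{lemma}
\begin{proof}
Put $a_e=\lambda_0w_e\e^{|t\cdot e|}$. For finite $\Lambda$ and $U\subset\Lambda$, define
\[
Z(\Lambda,U)=\Phi_\Lambda\Bigl[\sum_S\prod_{e\in S}a_e\prod_{A'}f(A')\Bigr].
\]
Here $S$ ranges over the sets of edges of $\Lambda$ all of whose members are connected to $U$ in $\omega\cup S$. The product is over the clusters $A'$ of $\omega$ that meet $U$ or an edge of $S$. By closing the edges of $S$ and using Fatou's lemma, we see that it suffices to prove $Z(\Lambda,U)\le M^{|U|}$.

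We use induction on $|\Lambda|$. The case $U=\varnothing$ is trivial. Otherwise pick $v\in U$ and condition on its cluster $C_v$, with vertex set $V$. Outside $V$ the law is $\Phi_{\Lambda\setminus V}$. Let $S_0$ consist of the edges of $S$ that meet $V$. Let $U'$ consist of the points of $U$ and the endpoints of $S_0$ that lie outside $V$. Then $S\setminus S_0$ is admissible for $(\Lambda\setminus V,U')$, and $|U'|\le|U|-1+|S_0|$. Hence
\[
Z(\Lambda,U)\le M^{|U|-1}\Phi_\Lambda\Bigl[f(C_v)\sum_{S_0}\prod_{e\in S_0}Ma_e\Bigr]\le M^{|U|-1}\Phi_\Lambda\bigl[f(C_v)\e^{c_0|C_v|}\bigr].
\]
The last integrand is increasing, so its expectation is at most $M$ by \eqref{eq:M}.
\end{proof}

\subsection{The volume of irreducible animals}
\begin{lemma}\label{lem:gap}
We have $\mathbf m_n(\text{irreducible})\le C\e^{-cn}$.
\end{lemma}
\begin{proof}
Call a property \emph{typical} if it fails only on a set of $\mathbf m_n$-mass at most $C\e^{-cn}$. A \emph{level} of gap $i$ is a real number in $(t\cdot v_i,t\cdot v_{i+1})$. Given an integer $N$, call a gap and its levels \emph{narrow} if all the edges crossing it lie in a single cube of side $N$.

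\smallskip
\emph{Step 1: for some $N$, the narrow levels typically have Lebesgue measure at least $c_0n$.}
Let $\epsilon>0$, and choose $r_0$ such that $\e^{1/\epsilon}\sum_{\|y\|_1>r_0}w_y\e^{|t\cdot y|}\le1$. Put $\phi(e)=1+\epsilon^{-1}\mathbf 1_{\|e\|_1>r_0}$. Since $\hg(A)\le\sum_e|t\cdot e|$, \eqref{eq:count} bounds the $\mathbf m_n$-integral of $\exp\sum_e\phi(e)$ by $C^n$, with $C$ independent of $\epsilon$. So typically $\sum_e\phi(e)\le C_1n$, with $C_1$ independent of $\epsilon$.

Partition $\Zd$ into cubes of side $N=\lceil r_0/\epsilon\rceil$, with a uniformly random shift. An edge $e$ joins different cubes with probability at most $\epsilon\phi(e)$. So there is a set $S$ of at most $C_1\epsilon n$ edges whose deletion leaves components $A'$ that each lie in a cube.

A level that is not narrow is crossed either by an edge of $S$ or by two different components. If the narrow levels have measure less than $c_0n$, we therefore have
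\[
\hg(A)\le\sum_{e\in S}|t\cdot e|+\frac12\sum_{A'}\hg(A')+\frac{c_0n}2 ,
\]
and so
\[
\e^{\hg(A)}\le\e^{-c_0n/2}\lambda_0^{-C_1\epsilon n}\prod_{e\in S}\lambda_0\e^{|t\cdot e|}\prod_{A'}f(A').
\]
Choose $\epsilon$ with $\lambda_0^{-C_1\epsilon}\le\e^{c_0/4}$ and apply Lemma~\ref{lem:cut}. This fixes $N$.

\smallskip
\emph{Step 2: typically there are $c_1n$ free narrow gaps, no two of which are crossed by a common edge.}
Fix an animal as in Step 1. Since $\mathbf m_n$ has bounded mass, it suffices to show that the marks have this property with probability at least $1-C\e^{-cn}$.

Let $b\ge d|t|N$ be a large constant, and call a mark deep if its depth exceeds $b$. By \eqref{eq:M} and the exponential Chebyshev inequality, the depths of the deep marks sum to at most $c_0n/4$, except with probability $\e^{-cn}$. Condition on the set of deep marks and on their values.

Discard the levels crossed by a deep mark. Also discard the levels $z$ for which more than $4b/c_0$ vertices have height in $[z,z+b]$. By Markov's inequality, the latter have measure at most $c_0n/4$. Narrow levels of measure at least $c_0n/2$ remain. Among them we can choose at least $c_0n/(4b)$ with mutual distances greater than $b$. No edge crosses two of these, since an edge inside a cube spans a height of at most $b$.

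A chosen level $z$ belongs to a free gap if $m_i=i$ for every vertex with height in $[z,z+b]$ whose mark is not deep. These events are conditionally independent, and each has probability at least $\e^{-4\beta b/c_0}$. Chernoff's bound completes the step.

\smallskip
\emph{Step 3: surgery.}
Let $\mathcal A$ be the set of irreducible classes with the property of Step 2. Given $A\in\mathcal A$, select $j$ of its $\lceil c_1n\rceil$ gaps and delete the edges crossing them. This splits $A$ into $j+1$ blocks of consecutive vertices.

At a selected gap, let $z$ be the first endpoint of a deleted edge. Add the vertex $z+N'e_*$ to the lower block, and join it to the lower endpoints of the deleted edges. Add $z-N'e_*$ to the upper block, and join it to the upper endpoints. Here $N'\ge N+2$ is a constant with $N'\,t\cdot e_*>b$. Each new vertex is then last or first in its block, and no new edge is a translate of $\{0,e_*\}$. Give the new vertices the trivial mark $m_i=i$, and call the resulting marked graphs $\tilde A_0,\dots,\tilde A_j$.

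Each $\tilde A_k$ is connected, because $A$ is connected and no edge of $A$ jumps over a block. Each is also irreducible. Indeed, a gap next to a new vertex is not a renewal. Any other gap that was crossed by a deleted edge is now crossed by a new edge. So a renewal of $\tilde A_k$ would be a renewal of $A$.

The selected gaps are free, so the factors coming from the old marks are unchanged. At each selected gap, a bounded number of edges of bounded length are modified. The height intervals of the $\tilde A_k$ cover that of $A$. Hence
\[
W(A)\e^{\hg(A)}\le C^j\prod_{k=0}^jW(\tilde A_k)\e^{\hg(\tilde A_k)}.
\]
The new vertices determine the relative positions of the blocks. So the translation classes of the $\tilde A_k$ determine $A$ and the selected gaps, up to $C^j$ choices of the deleted edges. Since $\hat K_{11}(t)\le C$, summing gives
\[
\binom{\lceil c_1n\rceil}j\,\mathbf m_n(\mathcal A)\le C_2^{\,j+1}
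\]
for some $C_2\ge1$. Taking $j=\lfloor c_1n/(2C_2)\rfloor$ yields $\mathbf m_n(\mathcal A)\le C_22^{-j}$.
\end{proof}

\section{The generating function}

We keep $t\in\partial\Wu_\beta$ and the notation of Section~\ref{sec:renewal}.

\subsection{Simple pieces}\label{sec:simple}
We first note that
\begin{equation}\label{eq:pieces}
\sum_{\text{pieces},\ |A|=n}W(A)\,\e^{t\cdot x}\le C\e^{-cn}.
\end{equation}
For the terms with $x\preceq0$, this is \eqref{eq:volume}. If $0\prec x$, cut $A$ at the last renewal before $0$ and at the first renewal after $x$, when they exist. The middle part $A'$ is irreducible, satisfies $t\cdot x\le\hg(A')$, and offers at most $|A'|^2$ positions for $0$ and $x$. Apply Lemma~\ref{lem:gap} to it and \eqref{eq:volume} to the outer parts.

Given $r_1>\rho(e_*)$, call a piece \emph{simple} if no clean gap between $0$ and $x$ has an edge longer than $r_1$.

\begin{lemma}\label{lem:simple}
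There is $M_1$ such that, for every $r_1$, there is $\gamma\in(0,1)$ with
\[
\sum_{\text{simple pieces}}W(A)\,\e^{t\cdot x+3\gamma\cL(A)}\le M_1 .
\]
\end{lemma}
\begin{proof}
In a simple piece, each gap between $0$ and $x$ is of one of three kinds. It is crossed by at least two edges, or it is crossed by an edge and a mark, or it spans a height of at most $r_1$. Since $|t\cdot e|\le\rho(e)$, summing over these gaps gives
\[
t\cdot x\le\tfrac34\cL(A)+\tfrac14\textstyle\sum_id_i+r_1|A| .
\]
By \eqref{eq:M} and \eqref{eq:count}, the sum of $W(A)\e^{t\cdot x+\cL(A)/8}$ over simple pieces with $n$ vertices is at most $(C\e^{r_1})^n$. Interpolate between this bound and \eqref{eq:pieces} by H\"older's inequality. For $\gamma$ small, depending on $r_1$, the pieces with $n$ vertices then contribute at most $C\e^{-cn/2}$, with $c$ and $C$ independent of $r_1$.
\end{proof}

Now cut a piece at all the clean gaps between $0$ and $x$ whose edge is longer than $r_1$. This produces a sequence
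\begin{equation}\label{eq:seq}
(A_0,x_0),\ y_1,\ (A_1,x_1),\ \dots,\ y_k,\ (A_k,x_k)
\end{equation}
of simple pieces and of vectors with $\rho(y_i)>r_1$. Its weight is $\prod_iW(A_i)\prod_i(w_{y_i}/q)$. Call junction $i$ \emph{ordered} if $A_{i-1}$ entirely precedes $x_{i-1}+y_i+A_i$.

This map is a bijection between pieces and sequences in which every junction is ordered. To see this, glue such a sequence, and consider a gap inside the copy of $A_i$ that lies between $0$ and $x$. If it lies between the two distinguished vertices of $A_i$, the same edges and marks cross it as in $A_i$. Otherwise it is crossed by a junction edge and by an edge of $A_i$, so it is not clean.

\subsection{Proof of Theorem~\ref{thm:analytic}}\label{sec:analytic}
Put $\epsilon_0=1/(8M_1)$. Choose $r_1$ with $\sum_{\rho(y)>r_1}w_y\e^{|t\cdot y|}\le\epsilon_0$, and set
\[
\mathsf j(h)=\frac1q\sum_{\rho(y)>r_1}w_y\e^{h\cdot y}.
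\]
Since $w_y-\beta J_y=O(J_y^2)$, the difference $\mathsf j-\frac\beta q\bbJ$ is holomorphic and bounded near $\Wu$.

For $i,j\in\{0,1\}$, let $\Gamma_{ij}(h)$ be the sum of $(-1)^k\e^{h\cdot x}$ times the weight, over the sequences \eqref{eq:seq} in which \emph{no} junction is ordered. Here $x$ is the total displacement. We require that $0$ is first in $A_0$ if $i=1$, and that $x_k$ is last in $A_k$ if $j=1$.

If junction $l$ is not ordered, then $t\cdot y_l\le\cL(A_{l-1})+\cL(A_l)$. The indicator of this event is therefore at most
\[
\exp\bigl(\gamma(\cL(A_{l-1})+\cL(A_l)-t\cdot y_l)\bigr).
\]
Let $h$ be complex with $|h-t|\le\delta_1$, where $\delta_1$ is small. After this bound is inserted, each piece contributes at most $M_1$, by Lemma~\ref{lem:simple} and $|x_l|\le C\cL(A_l)$. Each junction contributes at most
\[
\sum_{\rho(y)>r_1}w_y\e^{(1-\gamma)|t\cdot y|+\delta_1|y|}\le2\epsilon_0 .
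\]
So the $\Gamma_{ij}$ are holomorphic and bounded by $2M_1$ on this ball.

In $\hat K_{ij}$, write the indicator that a junction is ordered as one minus its complement, and expand. At real points of the ball where $\mathsf j\le2\epsilon_0$, the expansion converges absolutely and gives
\begin{equation}\label{eq:dyson}
\hat K_{ij}=\Gamma_{ij}+\frac{\Gamma_{i0}\,\mathsf j\,\Gamma_{0j}}{1-\mathsf j\,\Gamma_{00}} .
\end{equation}
These points include $t$. They also include an open subset of $\Wu_\beta$ around $rt$, for $r<1$ close to $1$.

By \eqref{eq:renewal}, in the interior of $\Wu_\beta$ we have
\begin{equation}\label{eq:Q}
\frac1{\bbG_\beta}=\frac{1-\hat P}Q,\qquad Q=\hat L\hat R+\hat D(1-\hat P)=\hat K_{00}-\hat E\det(\hat K_{ij}).
\end{equation}
Put $Q'=\Gamma_{00}-\hat E\det(\Gamma_{ij})$. Substituting \eqref{eq:dyson} gives
\[
(1-\mathsf j\Gamma_{00})\,Q=Q',\qquad(1-\mathsf j\Gamma_{00})(1-\hat P)=1-\hat E\Gamma_{11}-\mathsf j\,Q'.
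\]
Therefore, on the open set above,
\[
\frac1{\bbG_\beta}+\mathsf j=\frac{1-\hat E\,\Gamma_{11}}{Q'} .
\]
By \eqref{eq:nondeg} and $\hat P(t)\le1$, we have $Q'(t)\ge Q(t)/2\ge c$. So the right side is holomorphic and bounded on a ball of radius $c$ around $t$. By the identity theorem, it yields a continuation of $\Pi_\beta$ to that ball.

Since $\Wu_\beta$ is convex, the continuations at different boundary points agree on overlaps. At points of $\Wu_\beta$ at distance at least $c$ from the boundary, analyticity and the bounds follow from \eqref{eq:basic} and $\bbG_\beta\ge1$. Under (H), all the constants are uniform. \qed

\subsection{Truncated kernels}
We assume (H) from now on. For $\rho(e_*)\le T\le\infty$, a superscript $T$ on a kernel restricts it to animals with no edge longer than $T$. Identity \eqref{eq:renewal} holds for $G^T$ with these kernels. Define $Q^T$ as in \eqref{eq:Q}, and put $F^T=(1-\hat P^T)/Q^T$.

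\begin{lemma}\label{lem:trunc}
The $\hat K_{ij}$ have bounded $C^p$ norm on $\{h\in\Wu:|h-t|\le c\}$. For large finite $T$, the following hold on the ball $\{|h-t|\le2/T\}$:
\begin{gather}
\sum_x(1+|x|)^pK^T_{ij}(x)\e^{h\cdot x}\le C,\qquad c\le Q^T\le C,\label{eq:moments}\\
|\nabla^k(F^T-F)|\le CT^{k-p}\qquad(k=0,1,2).\label{eq:FT}
\end{gather}
\end{lemma}
\begin{proof}
Let $T\le\infty$, and let $h$ be within distance $2/T$ of some $h'\in\Wu$. Then $\e^{h\cdot y}\le C\e^{h'\cdot y}$ whenever $\rho(y)\le T$. By \eqref{eq:H}, we can choose $r_1$ so that the measure $w_y\e^{h\cdot y}\mathbf 1_{r_1<\rho(y)\le T}$ has mass at most $1/(2M_1)$. Its $p$th moment is bounded.

Sum over the sequences \eqref{eq:seq}, dropping the ordering constraint. The length $\cL$ is additive along the sequence. So Lemma~\ref{lem:simple} gives, provided $|h-t|\le c$,
\begin{equation}\label{eq:Lmoment}
\sum_{\substack{\text{pieces with no}\\\text{edge longer than }T}}W(A)\e^{h\cdot x}(1+\cL(A))^p\le C\sum_{k\ge0}(k+1)^{p+1}2^{-k}\le C.
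\end{equation}
Recall that $|x|\le C\cL(A)$. Recall also that $|\e^u-\e^v|\le|u-v|^s(\e^u+\e^v)$ for $0<s\le1$. So \eqref{eq:Lmoment} gives the moment bound, and it bounds the $C^p$ norms of $\hat K_{ij}$ and $\hat K^T_{ij}$ on their respective sets. The bounds on $Q^T$ follow from \eqref{eq:nondeg} and $\hat P^T\le1+C/T$.

A piece counted in $K_{ij}-K^T_{ij}$ has $\cL>T$. By \eqref{eq:Lmoment} without truncation, the derivatives of order $k\le\lfloor p\rfloor$ of $\hat K_{ij}-\hat K^T_{ij}$ at $t$ are $O(T^{k-p})$. By continuity from the interior of $\Wu_\beta$, the derivatives of $F$ at $t$ are those of $(1-\hat P)/Q$. So the same estimates hold for $F^T-F$ at $t$. Both functions have bounded $C^p$ norm on the ball, and Taylor's formula gives \eqref{eq:FT}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:geometry}}
By \eqref{eq:nondeg} and the location of the support of $P$, we have $t\cdot\nabla\hat P(t)\ge c$ and $\nabla^2\hat P(t)\ge c$. Differentiate $QF=1-\hat P$ twice at $t$. If $F(t)\le\epsilon_1$, for a small constant $\epsilon_1$, we find
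\[
-t\cdot\nabla F(t)\ge c,\qquad-v\cdot\nabla^2F(t)v\ge c|v|^2-C|v|\,|v\cdot\nabla F(t)|\quad(v\in\Rd).
\]
Since $F$ is bounded in $C^p$, there are constants $M_2$ and $r_2$ such that, for every $t\in\partial\Wu_\beta$ with $F(t)\le\epsilon_1$,
\begin{equation}\label{eq:convex}
-h\cdot\nabla F(h)\ge c,\qquad\nabla^2\e^{-M_2F}(h)\ge c\qquad\text{for }|h-t|\le r_2 .
\end{equation}

If $\delta$ is small, every zero of $F$ in $(1+\delta)\Wu_\beta$ lies within $r_2/2$ of such a $t$. This gives the bounds on the gradient and the curvatures. It also shows that $F$ is strictly decreasing along rays at its zeros, so that $\Ku_\beta$ is star-shaped. Finally, it shows that $\Ku_\beta$ is locally convex. By Tietze's theorem, a closed, connected, locally convex set is convex.

Clearly $\Wu_\beta\subset\Ku_\beta\cap\Wu$. For the converse, let $t\in\partial\Wu_\beta$ be interior to $\Wu$. If $F(t)>0$, then $\hat P(t)<1$. Lemma~\ref{lem:trunc} and \eqref{eq:renewal} would then give $\bbG_\beta(rt)<\infty$ for some $r>1$, which is impossible. So $F(t)=0$, and $rt\notin\Ku_\beta$ for $r>1$. \qed

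\medskip
We record a consequence, valid for some constant $\lambda_1>0$. Let $t\in\partial\Wu_\beta$, $h\in\Ku_\beta$ and $0<\lambda\le\min(|h-t|,\lambda_1)$. Then
\begin{equation}\label{eq:midpoint}
\Ku_\beta\text{ contains the ball of radius }c\lambda^2\text{ centered at }t+\frac\lambda2\,\frac{h-t}{|h-t|}.
\end{equation}
If $F(t)>\epsilon_1$, this holds because $F$ is Lipschitz. Otherwise \eqref{eq:convex} gives $F\ge c\lambda^2$ at the center, and we conclude in the same way.

\section{Uniform asymptotics}

\subsection{Connections without long edges}
\begin{lemma}\label{lem:OZ}
With $T=|u|^a$, we have $G^T(u)=\cO_\beta(u)+o(G(u))$ as $|u|\to\infty$.
\end{lemma}

Write $n=|u|$ and $\lambda=1/T$. By \eqref{eq:a},
\[
nT^{-p}\to0,\qquad nT^{1-p}=o(\sqrt n),\qquad n^\eta=o(\lambda^2n).
\]

\begin{claim}\label{cl:1}
Let $t\in\partial\Wu_\beta$ and $h\in\Ku_\beta$ satisfy $|h-t|\le\lambda$. Then $G^T(u)\le Cn\e^{-h\cdot u}$. If moreover $h=h(u)$, then $G^T(u)=(1+o(1))\cO_\beta(u)$.
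\end{claim}
\begin{proof}
Use the kernels attached to $t$. Let $S_k=Y+X_1+\dots+X_k$ be a sum of independent variables. The law of $Y$ is proportional to $\e^{h\cdot y}L^T*R^T(y)$, and that of $X_i$ is proportional to $\e^{h\cdot y}P^T(y)$. Each $X_i$ has height at least $c$, so
\[
\e^{h\cdot u}G^T(u)=\e^{h\cdot u}D^T(u)+Z\sum_{k\le Cn}\hat P^T(h)^k\,\bbP(S_k=u),\qquad Z=\hat L^T(h)\hat R^T(h).
\]
Since $F(h)\ge0$, Lemma~\ref{lem:trunc} gives $\hat P^T(h)\le1+CT^{-p}=1+o(1/n)$. This proves the first assertion.

Now let $h=h(u)$. Then $F(h)=0$, and $u$ is a positive multiple of $-\nabla F(h)$. In particular $\hat P^T(h)=1+o(1/n)$. Let $\mu$ and $\Sigma$ be the mean and covariance of $X_1$. Differentiating $Q^TF^T=1-\hat P^T$ and using \eqref{eq:FT}, we get
\begin{equation}\label{eq:musigma}
\mu=-Z\nabla F(h)+O(T^{1-p}),\qquad\Sigma|_{u^\perp}=-Z\nabla^2F(h)|_{u^\perp}+o(1).
\end{equation}
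With $k_0=n/|\mu|$, it follows that $|u-k_0\mu|=o(\sqrt n)$.

Tilt further by $\lambda u/n$, which \eqref{eq:moments} allows. The transform of $P^T$ is then at most $1+C\lambda$. So, for a small constant $\epsilon$, the term $D^T$ and the terms with $k\le\epsilon n$ contribute at most $Cn\e^{-\lambda n/2}$.

The laws of $Y$ and $X_1$ have bounded $p$th moments, with $p>2$. By \eqref{eq:nondeg}, the characteristic function of $X_1$ has modulus at most $\e^{-c|\zeta|^2}$ for $\zeta\in[-\pi,\pi]^d$. The Fourier proof of the local limit theorem is therefore uniform over these laws, and gives
\[
\bbP(S_k=u)=\det(2\pi k\Sigma)^{-1/2}\exp\Bigl(-\frac{(u-k\mu)\cdot\Sigma^{-1}(u-k\mu)}{2k}\Bigr)+o(k^{-d/2}).
\]
To control the tails in $k$, split $S_k$ into two independent halves. Apply Chebyshev's inequality to the half that deviates more, and the bound $Ck^{-d/2}$ on point masses to the other. This gives
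\[
\bbP(S_k=u)\le Ck^{1-d/2}|u-k\mu|^{-2}.
\]
Hence the terms with $k>\epsilon n$ and $|k-k_0|>B\sqrt n$ contribute at most $CB^{-1}n^{-(d-1)/2}$.

Sum the local limit theorem over the remaining $k$, and then let $B\to\infty$. Using the identity $(\mu\cdot\Sigma^{-1}\mu)\det\Sigma=|\mu|^2\det(\Sigma|_{\mu^\perp})$, we obtain
\[
\e^{h\cdot u}G^T(u)=(1+o(1))\,(2\pi n)^{-(d-1)/2}\,\frac Z{|\mu|}\,\det\bigl(\Sigma|_{\mu^\perp}/|\mu|\bigr)^{-1/2}.
\]
By \eqref{eq:musigma}, the right side is $(1+o(1))\Psi_\beta(u)n^{-(d-1)/2}$.
\end{proof}

From now on, $t\in\partial\Wu_\beta$ is chosen so that $t\cdot u=\nu_\beta(u)$.

\begin{claim}\label{cl:2}
We have $G(u)\ge\e^{-\nu_\beta(u)-Cn^\eta}$.
\end{claim}
\begin{proof}
The convex bodies $\Ku_\beta$ and $\Wu$ have a common interior point. So the normal cone of their intersection at $t$ is the sum of their normal cones. Thus $u=z+y$, with $\xi_\beta(z)=t\cdot z$ and $\rho(y)=t\cdot y$. In particular $|z|,|y|\le Cn$.

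Let $z'$ be a lattice point nearest to $z$. We show that
\[
G(z')\ge c(1+|z|)^{-(d-1)/2}\e^{-t\cdot z}.
\]
This is clear for bounded $z$. For large $z$, recall that $t$ maximizes $h\cdot z$ on $\Ku_\beta$, while $(h(z')-t)\cdot z'\ge0$. Then \eqref{eq:midpoint} forces $|h(z')-t|\le C/|z|$, and Claim~\ref{cl:1} applies to $z'$.

By \eqref{eq:basic} and \eqref{eq:H}, we also have $G(u-z')\ge c\e^{-t\cdot y-Cn^\eta}$. Multiplying the two bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:OZ}]
If $|h(u)-t|\le\lambda$, use Claim~\ref{cl:1} and $G^T\le G$. Otherwise \eqref{eq:midpoint} provides $h\in\Ku_\beta$ with $|h-t|\le\lambda$ and $h\cdot u\ge\nu_\beta(u)+c\lambda^2n$. By Claim~\ref{cl:1} and the definition of $\xi_\beta$, both $G^T(u)$ and $\cO_\beta(u)$ are then at most $Cn\e^{-\nu_\beta(u)-c\lambda^2n}$. By Claim~\ref{cl:2}, this is $o(G(u))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
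Let $T=|x|^a$. Lemmas~\ref{lem:oneedge} and~\ref{lem:OZ} give the assertions on long edges, as well as
\begin{equation}\label{eq:self}
G(x)=\cO_\beta(x)+H_T(x)+o(G(x)).
\end{equation}
It remains to prove that
\begin{equation}\label{eq:L1}
\sum_{u,v}\bigl|G(u)G(v)-\cO^\ell_\beta(u)\cO^\ell_\beta(v)\bigr|\,J^{>T}_{x-u-v}=o(G(x)).
\end{equation}

Applied at a large point $u$, \eqref{eq:self} gives $\cO_\beta(u)\le2G(u)$ and $|G(u)-\cO_\beta(u)|\le H_{|u|^a}(u)+o(G(u))$. For a large constant $B$, the sum of $G(u)$ over $|u|>B|x|$ is $o(G(x))$. Since $H_T(x)\le CG(x)$, the left side of \eqref{eq:L1} is at most
\[
o(G(x))+C\sum_r\ \sum_{r<|u|\le2r}H_{S_r}(u)\,J^{>T}*G(x-u).
\]
Here $r$ runs over the powers of $2$ in $[\ell/2,B|x|]$, and $S_r=\min(r^a,T)\ge cr^a$.

By \eqref{eq:absorb}, we have $H_{S_r}(u)\le Cr\,G*J^{>S_r}(u)+C\e^{-r}G(u)$. By \eqref{eq:merge}, the inner sum is therefore at most
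\[
Cr^{1-ap}H_{T/2}(x)+Cr\e^{-cT}G^{*3}(x)+C\e^{-r}H_T(x).
\]
Lemma~\ref{lem:oneedge} gives $H_{T/2}(x)\le CG(x)$. We also have \eqref{eq:conv}, $ap>1$ and $\ell\to\infty$. So the sum over $r$ is $o(G(x))$. \qed

\subsection{Proof of Corollary~\ref{cor:cross}}
Put $n=|x|$, $T=n^a$ and $\ell=\log n$. The point $t$ is the only maximizer of $h\cdot x$ on $\Wu$, so saturation of $x$ implies $t\in\partial\Wu_\beta$. Let $m_\perp$ be the component of $m$ orthogonal to $x$, so that $\sigma\asymp|m_\perp|n^{-1/2}$. Set
\[
\tau_0=(\kappa+\sigma+1/n)^{-1},\qquad\Delta=\xi_\beta(x)-\rho(x),\qquad t'=\Bigl(1-\frac Bn\Bigr)\Bigl(t-\frac{m_\perp}{|m_\perp|\sqrt n}\Bigr),
\]
where the last fraction is $0$ if $m_\perp=0$.

For a large constant $B$, we have $t'\in\Wu$ and $t'\cdot x\ge\rho(x)-C$. Taylor's formula and \eqref{eq:convex} give $F(t')\ge c/\tau_0$. Hence $t'\in\Wu_\beta$, and $\Ku_\beta$ contains a ball of radius $c/\tau_0$ around $t'$. In particular,
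\begin{equation}\label{eq:Delta}
\Delta\ge cn/\tau_0-C.
\end{equation}
We split the sum in \eqref{eq:main} according to the size of $y=x-u-v$. By \eqref{eq:L1}, we may use either $G$ or $\cO^\ell_\beta$ in each part.

\smallskip
\emph{Edges with $|y|\le\epsilon n$.}
Let $h=h(x)$. By \eqref{eq:midpoint}, $|h-t|^2\le C\Delta/n$. Using the ball tangent to $\partial\Wu$ at $t$, we find $h'\in\Wu$ with $|h-h'|\le C\Delta/n$. Fix $\epsilon\le1/2$ so small that $\epsilon n|h-h'|\le\Delta/2$.

If $\Delta>\sqrt n$, this part is at most $n^C\e^{-\rho(x)-\Delta/2}+o(J_x)=o(J_x)$.

Otherwise $h$ is close to $t$, and $\Ku_\beta$ contains a ball of radius $c$ tangent at $h$. Then $\xi_\beta(u)-h\cdot u\ge c(|u|-u\cdot x/n)$ for all $u$. It follows that
\[
\e^{h\cdot z}\,\cO^\ell_\beta*\cO^\ell_\beta(z)\le Cn^{(3-d)/2}\qquad\text{for }|z-x|\le n/2 .
\]
This part is thus at most $Cn\,\cO_\beta(x)\sum_{|y|\le\epsilon n}J^{>T}_y\e^{h\cdot y}$. Split the last sum at $|y|=n/(1+\Delta)$, and apply \eqref{eq:H} and \eqref{eq:regtail} at $h'$. In all cases, the part is at most
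\begin{equation}\label{eq:short}
o(\cO_\beta(x))+o(J_x)+CJ_xn^2(1+\Delta)^\alpha\e^{-\Delta/2}.
\end{equation}

\smallskip
\emph{Edges with $|y|>\epsilon n$.}
With $z=x-y$, we have
\[
G*G(z)J_y\le CJ_xV(z),\qquad V(z)=\e^{t'\cdot z}G*G(z).
\]
The Laplace transform of $G*G$ is $F^{-2}$. Differentiating it at $t'$ shows that $V$ has mass at most $C\tau_0^2$ and second moment at most $C\tau_0^4$. Since $|\nabla F(t')+m|\le Cn^{-1/2}$, its second moment in the directions orthogonal to $m$ is at most $C\tau_0^3$.

\smallskip
Passing to subsequences, we may assume that either $\tau_0\ge cn$ or $\tau_0=o(n)$.

Suppose first that $\tau_0\ge cn$. Then $\kappa\le C/n$, $|m_\perp|\le Cn^{-1/2}$ and $m\cdot x\ge cn$. By \eqref{eq:convex}, every $t+\zeta\in\Ku_\beta$ with $|\zeta|\le r_2$ satisfies $m\cdot\zeta+c|\zeta|^2\le C\kappa$. Applying this along the segment from $t$ to $h(x)$ gives $\Delta\le C$. Thus $\cO_\beta(x)\asymp n^{-(d-1)/2}\e^{-\rho(x)}$, and $n^2J_x=o(\cO_\beta(x))$. Both parts of the sum are then $o(\cO_\beta(x))$, and so is the integral term in the corollary.

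Suppose now that $\tau_0=o(n)$. The integral is of order $\tau_0^2$. By \eqref{eq:Delta}, the last term of \eqref{eq:short} is $o(J_x\tau_0^2)$. By the moment bounds on $V$, we may restrict the second part to those $z$ with $|z|\le B'\tau_0$ that lie within $B'\sqrt{\tau_0}$ of the line $\mathbb Rm$. The error is at most $CJ_x\tau_0^2/B'^2$. For such $z$, regularity and homogeneity of $\rho$ give
\[
J_{x-z}=(1+o(1))\,J_x\exp\bigl(t\cdot z-\tfrac12z\cdot\nabla^2\rho(x)z\bigr).
\]

If $\tau_0$ stays bounded, the quadratic term tends to $0$. The measure $\e^{t\cdot z}G*G(z)$ then has mass $\kappa^{-2}$ and bounded second moment. The integral equals $\kappa^{-2}+o(1)$, as required.

If $\tau_0\to\infty$, we may assume that $t$, $m$, $\kappa\tau_0$ and $\sigma\tau_0$ converge. For $z=\tau m+O(\sqrt{\tau_0})$, the quadratic term is $\sigma^2\tau^2/2+o(1)$. For $\zeta$ near $-t$, we have
\[
\tau_0^{-2}F(t+\zeta/\tau_0)^{-2}=(\kappa\tau_0-m\cdot\zeta)^{-2}+o(1)=\int_0^\infty r\,\e^{-\kappa\tau_0r+r\,m\cdot\zeta}\,\mathrm dr+o(1).
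\]
Rescale the measure $\tau_0^{-2}\e^{t\cdot z}G*G(z)$ by $z\mapsto z/\tau_0$. By the continuity theorem for Laplace transforms, it has the same vague limit as the image of $r\e^{-\kappa\tau_0r}\mathrm dr$ under $r\mapsto rm$. Letting $n\to\infty$ and then $B'\to\infty$ yields the integral in the corollary. \qed

\end{document}
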